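\documentclass{llncs}
\usepackage{amsmath,amssymb,cite,url,times}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\graph}{\mathcal{G}}

\title{Orientation-Constrained Rectangular Layouts\\ from Height Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Eppstein and Mumford's theorem that a rectangular layout with a given dual graph, avoiding forbidden orientations of its edges and junctions, can be found in polynomial time, and that all such layouts can be listed in polynomial time per layout. The proof assigns one integer to each edge of the graph and two monotone inequalities to each angle. The same inequalities also lead to a subquadratic algorithm for finding a layout.
\end{abstract}

\section{Introduction}

A \emph{rectangular layout} divides a rectangle into finitely many smaller rectangles, no four of which share a point. Layouts serve as floorplans of buildings and circuits, and as the stylized maps known as rectangular cartograms~\cite{Raisz}. In these applications one usually starts from the \emph{dual graph} $\graph$, which records the pairs of rectangles that are to be adjacent. The graphs that have a layout are well understood~\cite{KK,KH}, but one graph may have many layouts, and not all of them are useful: a cartogram of Europe should not put Portugal to the east of Spain.

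Van Kreveld and Speckmann~\cite{KS} handled requirements of this kind by exhaustive search. Eppstein and Mumford~\cite{EM} allowed any set of orientations to be forbidden at each adjacency and each junction. They proved that a layout obeying these constraints can be found in polynomial time (quadratic time, once the corner rectangles are chosen), and that all such layouts can be listed in polynomial time per layout; see also the journal version~\cite{EMSV12}. Theirs is the only earlier proof we know of. It applies Birkhoff's representation theorem~\cite{Bir} to Fusy's distributive lattice of layouts~\cite{Fusy}, and uses a description of the resulting partial order by counts of local moves called flips~\cite{EMSV09}. The orientation of an edge is read from its flip count modulo four. This fails inside a nontrivial separating 4-cycle, whose contents can rotate as a whole. Their proof therefore decomposes the graph along these cycles, solves each piece in each rotation, and assembles the results by dynamic programming.

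In this paper we prove the theorem without the lattice, the flips, the partial order, or the decomposition. We keep the idea of reading an orientation from an integer modulo four, but use a different integer. We compare the corners of a layout with those of one fixed layout, and add up the differences along a path from the boundary. This gives each edge a \emph{height}, whose residue determines the orientation of the edge whether or not there are separating 4-cycles. The constraints become monotone inequalities between neighboring heights, which can be solved greedily. The only outside result in the proof is the standard encoding of unconstrained layouts by regular edge labelings~\cite{He,KH}. In a separate section we use shortest path algorithms to answer Eppstein and Mumford's question whether subquadratic time is possible.

Our tools have well-known sources. Fusy~\cite{Fusy} encoded regular edge labelings by marking angles, with a prescribed number of marks at each vertex and face. Heights, or potentials, for such structures appear in work of Thurston~\cite{Thu}, Propp~\cite{Propp}, Khuller, Naor, and Klein~\cite{KNK}, and Felsner~\cite{Fel}, and Favreau et al.~\cite{FGLR} use them for lozenge tilings with local constraints. Lemma~\ref{lem:height} combines these two ideas. Tightening bounds, as in Lemma~\ref{lem:solve}, is a standard method for monotone constraints~\cite{HN,JC,BR}. Our contribution is the reduction from constrained layouts to such constraints; we prove both lemmas in full.

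\section{Preliminaries}

Let $\graph$ be a plane graph with $n\ge1$ vertices. An \emph{extended graph} or \emph{corner assignment} $E(\graph)$ is a simple plane graph formed by adding four \emph{external} vertices $l,t,r,b$ to $\graph$, so that these vertices bound the outer face in clockwise order, all other faces are triangles, and every 3-cycle bounds a face. If an extended graph exists, $\graph$ is \emph{proper}. By Euler's formula $E(\graph)$ has $m=3n+5$ edges. As in~\cite{EM}, we take $E(\graph)$ to be given; we remove this assumption at the end of Section~\ref{sec:main}.

A \emph{layout of $E(\graph)$} is a layout with dual graph $E(\graph)$ in which the external rectangles form a frame around a layout of $\graph$: $l$ and $r$ occupy the whole left and right sides, and $t$ and $b$ lie between them at the top and bottom. An edge with an external endpoint is a \emph{frame edge}.

\subsection{Regular edge labelings}

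A \emph{labeling} assigns an element $\lambda(v,u)\in\Z_4$ to each ordered pair of adjacent vertices, with $\lambda(u,v)=\lambda(v,u)+2$. A layout induces the labeling in which $\lambda(v,u)$ is $0$, $1$, $2$, or $3$ according as $u$ touches the right, top, left, or bottom side of $v$. (This notation, also used in~\cite{BL}, stands for the usual two colors and two directions of an edge.) The frame edges have the same labels in every layout, which we call the \emph{frame labels}. As usual, two layouts that induce the same labeling count as the same layout.

A labeling is \emph{regular} if it has the frame labels and, counterclockwise around each vertex $v$ of $\graph$, the labels $\lambda(v,\cdot)$ form four nonempty blocks with values $0,1,2,3$ in this order. We use the following facts, due to He~\cite{He} and Kant and He~\cite{KH}:
\begin{quote}
A labeling of $E(\graph)$ is induced by a layout if and only if it is regular. Every extended graph has a regular labeling. One can be found in linear time, and any regular labeling can be turned into a layout in linear time.
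\end{quote}

\subsection{Angles and turns}

An \emph{angle} at $v$ is a pair $\alpha=(vu,vw)$ of edges of a triangular face, ordered so that a counterclockwise sweep around $v$ through this face goes from $vu$ to $vw$. Its \emph{turn} in a labeling $\lambda$ is the integer $\tau_\lambda(\alpha)\in\{0,1,2,3\}$ congruent to $\lambda(v,w)-\lambda(v,u)$ modulo four.

In a layout, each triangle corresponds to a T-junction. Two of the three rectangles there have a corner at the junction, and their angles have turn $1$. The third has the junction in the interior of one of its sides, and its angle has turn $0$. Thus, in a regular labeling,
\begin{itemize}
\item[(a)] every turn is $0$ or $1$;
\item[(b)] the turns at each vertex of $\graph$ sum to $4$;
\item[(c)] the turns in each triangle sum to $2$.
\end{itemize}
Conversely, a labeling that has the frame labels and satisfies (a) and (b) is regular: around each vertex of $\graph$ its label changes exactly four times, each time increasing by one.

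\section{The height functions of constrained layouts}

In this section we describe the constrained layouts of an arbitrary extended graph as the integer solutions of a system of inequalities. We begin with the general problem of solving systems of the kind that will arise.

\subsection{Systems of monotone inequalities}

Let $h$ be an unknown integer vector. A \emph{monotone inequality} is a condition
\[
h(x)\ge f(h(y))
\]
on two of its coordinates, where $f:\Z\to\Z$ is nondecreasing and can be evaluated in constant time. The \emph{box} $[p,q]$ consists of the integer vectors $h$ with $p(x)\le h(x)\le q(x)$ for all $x$.

\begin{lemma}\label{lem:solve}
Suppose we are given a system of monotone inequalities on $m$ variables, each occurring in $O(1)$ inequalities, and a box with sides of length $O(m)$. In $O(m^2)$ time we can find a solution in the box or determine that there is none. If there are solutions in the box, we can list them in $O(m^2)$ time per solution, with polynomial delay between outputs.
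\end{lemma}

\begin{proof}
We \emph{shrink} the box $[p,q]$ by applying the following rules until the box is empty or neither rule applies.
\begin{itemize}
\item If $p(x)<f(p(y))$ for one of the inequalities, increase $p(x)$ by one.
\item If $q(x)<f(q(y))$ for one of the inequalities, decrease $q(y)$ by one.
\end{itemize}
No solution $h$ in the box is lost. In the first case $h(x)\ge f(h(y))\ge f(p(y))>p(x)$. In the second, $f(h(y))\le h(x)\le q(x)<f(q(y))$, so $h(y)<q(y)$. Hence if the box becomes empty it contained no solution. Otherwise the final $p$ and $q$ violate no inequality, so both are solutions. Each step shortens a side, so there are $O(m^2)$ steps. We keep a list of the inequalities violated by $p$ or by $q$; a step affects $O(1)$ inequalities, and so takes constant time.

To list the solutions, shrink the box, and output $p$ if $p=q$. Otherwise, choose $x$ with $p(x)<q(x)$, bisect the range of $x$, and recurse on the two resulting boxes. One contains the solution $p$ and the other contains the solution $q$, so no recursive call fails. If there are $K$ solutions, the recursion tree therefore has $K$ leaves and $2K-1$ nodes, each taking $O(m^2)$ time. Its depth is $O(m\log m)$, so the delay is polynomial.
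\qed
\end{proof}

\subsection{Heights from turns}

Fix any regular labeling $\lambda_0$ of $E(\graph)$, without regard to the constraints, and let $\tau_0$ denote its turns. A \emph{height function} assigns an integer $h(e)$ to each undirected edge $e$, so that $h$ vanishes on the frame edges and
\begin{equation}\label{eq:height}
0\le\tau_0(\alpha)+h(e')-h(e)\le1\qquad\text{for every angle }\alpha=(e,e').
\end{equation}
It defines a labeling $\lambda_h$ by rotating each adjacency through as many quarter turns as its height:
\[
\lambda_h(v,u)=\lambda_0(v,u)+h(vu)\pmod 4.
\]

\begin{lemma}\label{lem:height}
The map $h\mapsto\lambda_h$ is a bijection from height functions to regular labelings. The turn of $\lambda_h$ at an angle $\alpha=(e,e')$ is $\tau_0(\alpha)+h(e')-h(e)$, and all heights lie between $-m$ and $m$.
\end{lemma}

\begin{proof}
Let $M$ be the directed plane graph with a node at the midpoint of each edge of $E(\graph)$, and an arc from $e$ to $e'$ for each angle $(e,e')$, drawn inside the triangle of that angle. It is connected, because $E(\graph)$ is connected and the angles at a vertex link all edges at that vertex. The arcs cut each triangle into a central piece and three corner pieces. The corner pieces at a vertex of $\graph$ together form one face of $M$, and those at external vertices belong to the outer face. So each bounded face of $M$ is bounded by a directed cycle, consisting either of the angles in a triangle or of the angles at a vertex of $\graph$.

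Let $h$ be a height function. The turn of $\lambda_h$ at $\alpha=(e,e')$ is congruent to $\tau_0(\alpha)+h(e')-h(e)$ modulo four, and so by~\eqref{eq:height} is equal to it. This gives (a). When we sum the turns at a vertex of $\graph$, the heights cancel, giving (b). The frame labels are unchanged, so $\lambda_h$ is regular. Its turns determine the difference of $h$ along every arc of $M$, and each difference is at most one in absolute value. Since $M$ is connected and $h(lt)=0$, it follows that $\lambda_h$ determines $h$ and that $|h(e)|\le m$ for all $e$.

In the other direction, let $\lambda$ be a regular labeling, and put $\delta=\tau_\lambda-\tau_0$, an integer function on the arcs of $M$. By (b) and (c), $\delta$ sums to zero around every bounded face. It therefore sums to zero around every cycle of $M$, where arcs traversed backwards count negatively, since the sum around a cycle is obtained by adding the sums around the faces it encloses. We may thus define $h(e)$ as the sum of $\delta$ along any path from $lt$ to $e$, with the same sign convention. Then
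\[
h(e')-h(e)=\delta(\alpha)\qquad\text{for every angle }\alpha=(e,e'),
\]
and~\eqref{eq:height} follows from property (a) of $\lambda$. The angles at external vertices involve only frame labels, so they have $\delta=0$. They link all frame edges to $lt$, so $h$ vanishes on the frame edges, and $h$ is a height function. Finally, $\lambda_h$ and $\lambda$ have the same turns and agree on $lt$. The turn of an angle and the label of either of its edges determine the label of the other, so by the connectivity of $M$ we have $\lambda_h=\lambda$.
\qed
\end{proof}

\subsection{Edge and junction orientation constraints}

The \emph{orientation} of a T-junction is the pair $(\alpha,k)$, where $\alpha=(vu,vw)$ is the angle of its triangle that has turn $0$, and $k=\lambda(v,u)$ is the side of $v$ on which the junction lies. There are twelve possibilities for each triangle. The input to our problem specifies a set of forbidden labels for each edge and a set of forbidden orientations for each triangle. A \emph{constrained layout} is one that avoids all of them.

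The orientation of a junction gives the three turns and one label of its triangle, and hence all three labels. To forbid a label of an edge, we may therefore choose a triangle containing the edge and forbid those of its orientations that give the edge that label. So we may assume that there are only junction constraints. For an angle $\alpha=(vu,vw)$ and an integer $i$, define
\[
\varphi_\alpha(i)=
\begin{cases}
1&\text{if the orientation }\bigl(\alpha,\ (\lambda_0(v,u)+i)\bmod 4\bigr)\text{ is forbidden,}\\
0&\text{otherwise.}
\end{cases}
\]

\begin{lemma}\label{lem:constraints}
The map $h\mapsto\lambda_h$ puts the constrained layouts of $E(\graph)$ in one-to-one correspondence with the integer functions $h$ that vanish on the frame edges and satisfy
\begin{equation}\label{eq:main}
\varphi_\alpha(h(e))\le\tau_0(\alpha)+h(e')-h(e)\le1\qquad\text{for every angle }\alpha=(e,e').
\end{equation}
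Both inequalities in~\eqref{eq:main} are monotone.
\end{lemma}

\begin{proof}
Condition~\eqref{eq:main} implies~\eqref{eq:height}, so all these functions are height functions. By Lemma~\ref{lem:height}, a height function $h$ violates~\eqref{eq:main} at $\alpha$ exactly when $\lambda_h$ has turn $0$ at $\alpha$ and $\varphi_\alpha(h(e))=1$. This happens for some $\alpha$ exactly when some junction has a forbidden orientation, which proves the first claim. The two inequalities can be written as
\[
h(e')\ge h(e)+\varphi_\alpha(h(e))-\tau_0(\alpha)
\qquad\text{and}\qquad
h(e)\ge h(e')+\tau_0(\alpha)-1.
\]
The second is clearly monotone. So is the first: $\varphi_\alpha$ takes only the values $0$ and $1$, and hence $i+\varphi_\alpha(i)$ is nondecreasing in $i$.
\qed
\end{proof}

\section{Finding and listing constrained layouts}\label{sec:main}

We now have the following algorithm.
\begin{enumerate}
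\item Find any regular labeling $\lambda_0$ of $E(\graph)$, and write down the system~\eqref{eq:main}.
\item Apply Lemma~\ref{lem:solve} to the box in which the frame edges have height $0$ and all other heights range from $-m$ to $m$.
\item For each solution $h$ found, construct the layout with labeling $\lambda_h$.
\end{enumerate}

\begin{theorem}[Eppstein and Mumford~\cite{EM}]\label{thm:main}
Let $\graph$ be a proper graph with $n$ vertices, given with a corner assignment and arbitrary edge and junction orientation constraints. In $O(n^2)$ time we can construct a constrained layout or determine that none exists. If any exist, we can list them all in polynomial time per layout; specifically, in $O(n^2)$ time per layout and with polynomial delay.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:height} and~\ref{lem:constraints}, the solutions in the box correspond one-to-one to the constrained layouts. There are $m=O(n)$ variables, and each edge belongs to at most four angles and hence to at most eight inequalities, so Lemma~\ref{lem:solve} applies. Step~1 takes linear time, and Step~3 takes linear time per layout.
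\qed
\end{proof}

If no corner assignment is given, we try all of them, as in~\cite{EM}. A corner assignment is determined by the four positions on the outer boundary walk of $\graph$ at which one external neighbor gives way to the next. There are thus $O(n^4)$ candidates, and invalid or repeated ones can be discarded in polynomial time. A layout of $\graph$ determines its corner assignment, so none is listed twice. Existence can therefore still be tested in polynomial time, and the layouts can still be listed with polynomial delay.

\section{Finding a constrained layout in subquadratic time}

The proof of Theorem~\ref{thm:main} did not use the fact that $\varphi_\alpha$ has period four. This periodicity lets us replace~\eqref{eq:main} by \emph{difference constraints}, inequalities of the form $z-z'\le c$. Najar and Zabokritskiy~\cite{NZ} use the same conversion, with period two, for a disjoint paths problem.

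\begin{lemma}\label{lem:difference}
In linear time we can construct a system of $O(n)$ difference constraints, with integer constants of size $O(1)$, that has an integer solution if and only if $E(\graph)$ has a constrained layout. Any integer solution yields such a layout in linear time.
\end{lemma}

\begin{proof}
For each edge $e$ take four integer variables $z(e,0),\dots,z(e,3)$, and extend the notation to all integers $i$ by the rule $z(e,i+4)=z(e,i)-1$. Impose the constraints $z(e,i)\ge z(e,i+1)$ for $0\le i\le3$. Then $z(e,i)$ is nonincreasing in $i$ and unbounded in both directions. Let $h(e)$ be the largest $i$ with $z(e,i)\ge0$; explicitly, $h(e)=\max_{0\le i\le3}(i+4z(e,i))$. For all integers $i$ and $k$,
\begin{equation}\label{eq:threshold}
z(e,i)\ge k\iff z(e,i+4k)\ge0\iff h(e)\ge i+4k.
\end{equation}
Every integer value of $h(e)$ arises in this way, from $z(e,i)=\lfloor(h(e)-i)/4\rfloor$. It remains to express the conditions of Lemma~\ref{lem:constraints} in terms of $z$.

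Each inequality in~\eqref{eq:main} has the form $h(x)\ge f(h(y))$, where $f$ is nondecreasing, $f(i+4)=f(i)+4$, and $|f(i)-i|\le1$. By monotonicity, it holds if and only if $h(y)\ge j$ implies $h(x)\ge f(j)$ for every integer $j$. Write $j=i+4k$ with $0\le i\le3$. By~\eqref{eq:threshold}, this implication says that $z(y,i)\ge k$ implies $z(x,f(i))\ge k$. The inequality is therefore equivalent to the four difference constraints
\[
z(x,f(i))\ge z(y,i),\qquad 0\le i\le3.
\]
Finally, by~\eqref{eq:threshold}, the condition $h(e)=0$ for a frame edge is equivalent to $z(e,0)\ge0$ and $z(e,1)\le-1$. These become difference constraints when we add one variable to stand for zero, whose value we afterwards subtract from all variables.
\qed
\end{proof}

\begin{theorem}\label{thm:fast}
Given an extended graph with edge and junction orientation constraints, we can construct a constrained layout or determine that none exists in $O(n^{3/2})$ time.
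\end{theorem}

\begin{proof}
Represent each constraint $z-z'\le c$ of Lemma~\ref{lem:difference} by an arc of length $c$ from $z'$ to $z$, and add a source with arcs of length zero to all variables. The system is solvable if and only if this graph has no negative cycle, and in that case the distances from the source form an integer solution~\cite[Section~24.4]{CLRS}. For a graph with $N$ vertices, $A$ arcs, and integer lengths at least $-W$, where $W\ge2$, Goldberg's algorithm~\cite{Gol} finds these distances or a negative cycle in $O(\sqrt N A\log W)$ time. Here $N$ and $A$ are $O(n)$ and $W$ is constant.
\qed
\end{proof}

The deterministic algorithm of Haeupler, Jiang, and Saranurak~\cite{HJS} solves the same shortest path problem, for integer lengths of constant size, in $A\log^{O(1)}N$ time. Using it in place of Goldberg's reduces the bound in Theorem~\ref{thm:fast} to $n\log^{O(1)}n$.

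\section{Conclusions and open problems}

We have shown that the constrained layouts of any extended graph are the solutions of the single system~\eqref{eq:main}. Tightening bounds in this system proves the theorem of Eppstein and Mumford, and solving it by shortest paths finds a layout in subquadratic time.

Can a constrained layout be found in linear time? The shortest path algorithms we used make no use of the planar origin of the problem. We have also not considered area-universal layouts, for which Eppstein and Mumford outline a separate fixed-parameter algorithm, and it would be interesting to know whether heights simplify that algorithm as well.

{\small\raggedright
}

\end{document}
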